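\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Econ}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cvh}{cvh}

\begin{document}

\title{\bfseries The Edgeworth Conjecture with Small Coalitions:\\ A Short Proof by Rounding Down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman and Echenique proved that an allocation of a replica economy is an approximate Walrasian equilibrium if no small coalition can block it. We give a one-page proof of their theorem that uses only integer parts and a separating hyperplane. Under the same assumptions, the proof reduces the required coalition size to less than the square root of their bound.
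\end{abstract}

\section{Introduction}

We give a short proof of the \emph{quantitative core convergence theorem} of Barman and Echenique~\cite{BE}. The theorem belongs to a line of work that starts with Edgeworth~\cite{Edg}, who argued that bargaining among many similar traders can only end in a competitive outcome. Debreu and Scarf~\cite{DS} made the argument precise for economies with $h$ types of consumers and $n$ copies of each type: an allocation that no coalition blocks, whatever the value of $n$, is Walrasian.

Their result places no limit on the number of consumers who may act together. Barman and Echenique allow only coalitions with at most $\kappa$ members, and call the surviving allocations the $\kappa$-core. They show that these allocations are $\ep$-Walrasian, with a guarantee for every individual consumer, once $\kappa$ exceeds a threshold that is quadratic in $h/\ep$ and independent of $n$.

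Their proof is the closest work to ours, and the only earlier proof of the theorem that we know. It turns a convex combination of preferred trades into a coalition by means of the approximate Carath\'eodory theorem~\cite{Bar}. That theorem requires short vectors, whereas preferred trades can be arbitrarily long. Most of the effort therefore goes into a bounded-hull lemma \cite[Lemma~3.3]{BE}, which shortens the trades through an extremal choice, a gradient perturbation, and coordinatewise corrections. We show that the trades do not need to be shortened.

Our tools are classical. Approximating convex weights by numbers of consumers, and obtaining prices by separating the preferred trades, are the ideas of Debreu and Scarf. Anderson~\cite{And} dropped the few consumers left fractional by the Shapley--Folkman theorem, bounded the loss by their endowments, and separated from a shifted negative orthant. Dierker~\cite{Die} obtained a related bound, and Mas-Colell~\cite{MC} adapted Anderson's method to coalitions of bounded size, with an error that is averaged over consumers. Lemma~\ref{lem:round} below is a replica version of Anderson's step, with integer parts in place of Shapley--Folkman. Our contribution is to observe that the assumptions of~\cite{BE} already bound the relevant endowments (Lemma~\ref{lem:supply}), so that this elementary route yields their whole theorem.

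\subsection{Informal statement of our results}

For normalized, $\alpha$-strongly concave utilities, we prove that $\kappa$-core allocations are $\ep$-Walrasian as soon as $n\ge\kappa\ge (h/\ep)\sqrt{2/\alpha}$ (Theorem~\ref{thm:main}). This threshold is linear in $h/\ep$, and it involves neither the number of goods nor the Lipschitz constant of the utilities.

The proof rests on two observations. First, nobody can sell more than she owns. So if we round a fractional coalition \emph{down}, discarding less than one consumer of each type, we lose at most the endowments of those discarded, however large their intended purchases were. Second, these endowments are small. Receiving $\sqrt{2/\alpha}$ more units of a good would raise a consumer's utility by at least one, which the normalization rules out for any feasible transfer.

We do not revisit the testing algorithms of~\cite{BE}, which make their own use of the bounded-hull lemma.

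\section{Notation and Preliminaries}
\label{sec:notation}

The model and the assumptions are those of \cite[Section~2]{BE}.

\medskip\noindent
{\bf Notational conventions.} Let $[h]\coloneqq\{1,\dots,h\}$. Inequalities between vectors are coordinatewise, and $x\ll y$ means that all of them are strict. We write $e_j$ for the $j$th unit vector of $\R^\ell$, $\one$ for the vector of ones, $\|\cdot\|$ for the Euclidean norm, and $\cvh$ for the convex hull. Prices lie in $\Delta\coloneqq\{p\in\R^\ell_+ : p^T\one=1\}$.

\medskip\noindent
{\bf Exchange economies.} The economy $\Econ=((u_t,\omega_t))_{t\in[h]}$ has $\ell$ goods and $h$ consumers. Consumer $t$ has an endowment $\omega_t\in\R^\ell_+$ and a utility $u_t:\R^\ell_+\to\R$. An \emph{allocation} in $\Econ$ is a tuple $(x_t)_t\in\R^{h\ell}_+$ with $\sum_t x_t=\sum_t\omega_t$. Fix $\ep>0$. We assume the following for every $t$.
\begin{itemize}
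\item[(A1)] The utility $u_t$ is strictly monotonic, concave, and continuously differentiable.
\item[(A2)] It is $\alpha$-strongly concave, with $\alpha>0$, within a radius $r$ of $\omega_t$. That is,
\[
u_t(y)\le u_t(x)+\nabla u_t(x)^T(y-x)-\frac{\alpha}{2}\|y-x\|^2
\]
for all bundles $x,y$ at distance at most $r$ from $\omega_t$. The radius satisfies $\alpha r^2\ge 2\ep\lambda\ell/h+2$, where $\lambda$ is the Lipschitz constant of the utilities.
\item[(A3)] It is normalized: $u_t(x_t)\in[0,1)$ at every allocation $x$ in $\Econ$.
\end{itemize}
These are standing assumptions in~\cite{BE}, and all three enter the proof given there.\footnote{In particular, concavity on the whole orthant is used there to make upper contour sets convex, and the normalization is used in the bounded-hull lemma. Of the condition on $r$, we need only $\alpha r^2\ge2$.}

\medskip\noindent
{\bf Replica economies and the core.} The replica $\Econ^n$ contains $n$ copies of each consumer $t$, who are said to be of \emph{type} $t$. A nonempty set of consumers \emph{blocks} an allocation if its members can redistribute their own endowments so that each of them is strictly better off. For a positive integer $\kappa$, the \emph{$\kappa$-core} consists of the allocations that no set of at most $\kappa$ consumers blocks. As in~\cite{BE}, an allocation $\overline x\in\R^{h\ell}_+$ in $\Econ$ also denotes the allocation in $\Econ^n$ that gives $\overline x_t$ to each consumer of type $t$. Appendix~\ref{app:equal} recalls the reason for this convention.

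\medskip\noindent
{\bf Approximate equilibrium.} An allocation $\overline x$ is \emph{$\ep$-Walrasian} if there is a $p\in\Delta$ such that, for every $t\in[h]$,
\begin{itemize}
\item[(i)] $|p^T\overline x_t-p^T\omega_t|\le\ep$, and
\item[(ii)] $p^Ty>p^T\omega_t-\ep/h$ whenever $y\in\R^\ell_+$ and $u_t(y)>u_t(\overline x_t)$.
\end{itemize}

\medskip\noindent
{\bf Separation.} We use one outside result, the separating hyperplane theorem \cite[Section~2.5.1]{BV}: if $C,D\subseteq\R^\ell$ are nonempty, convex, and disjoint, then some $p\ne\zero$ satisfies $p^Tz\ge p^Tv$ for all $z\in C$ and $v\in D$.

\section{A Quantitative Core Convergence Theorem}

We first recall the statement to be proved, which is Theorem~3.2 in~\cite{BE}.

\begin{theorem}[Barman--Echenique]
\label{thm:BE}
Let $\Econ$ satisfy (A1)--(A3), and let $\overline x\in\R^{h\ell}_+$ be in the $\kappa$-core of $\Econ^n$, where
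\[
n\ge\kappa\ge\frac{16}{\alpha}\left(\frac{\lambda\ell h}{\ep}+\frac{h^2}{\ep^2}\right).
\]
Then $\overline x$ is $\ep$-Walrasian.
\end{theorem}

We obtain the same conclusion from a weaker requirement on $\kappa$. Put $\rho\coloneqq\sqrt{2/\alpha}$.

\begin{theorem}[Main Result]
\label{thm:main}
Let $\Econ$ satisfy (A1)--(A3), and let $\overline x\in\R^{h\ell}_+$ be in the $\kappa$-core of $\Econ^n$, where $n\ge\kappa\ge\rho h/\ep$. Then $\overline x$ is $\ep$-Walrasian.
\end{theorem}

Theorem~\ref{thm:BE} follows at once: its $\kappa$ is a positive integer, so $\kappa^2\ge\kappa\ge16h^2/(\alpha\ep^2)\ge(\rho h/\ep)^2$.

The proof of Theorem~\ref{thm:main} revolves around the vector $w\in\R^\ell_+$ with coordinates
\[
w_j\coloneqq\sum_{t\in[h]}\omega_{t,j}-\min_{t\in[h]}\omega_{t,j}.
\]
Thus $w_j$ is the largest amount of good $j$ that one consumer in $\Econ$ can receive from the others. Section~\ref{sec:supply} shows that $w$ is small, Section~\ref{sec:round} shows that rounding costs at most $w$, and Section~\ref{sec:proof} finds the prices.

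\subsection{Bounded Transfers}
\label{sec:supply}

\begin{lemma}
\label{lem:supply}
For every good $j$ we have $w_j<\rho$.
\end{lemma}

\begin{proof}
Suppose that $w_j\ge\rho$, and let $t$ be a consumer who owns the least of good $j$. The others can give her $\rho$ units of it, so $x\coloneqq\omega_t+\rho e_j$ is her bundle at some allocation in $\Econ$. Since $\rho\le r$, we may apply (A2), and since $u_t$ is monotonic, $\nabla u_t(x)\ge\zero$. Hence
\[
u_t(\omega_t)\le u_t(x)-\rho\,\nabla u_t(x)^Te_j-\frac{\alpha\rho^2}{2}\le u_t(x)-1.
\]
This is impossible, because $u_t(\omega_t)$ and $u_t(x)$ both lie in $[0,1)$ by (A3).
\end{proof}

\subsection{Rounding Lemma for $\kappa$-Core Allocations}
\label{sec:round}

Given $\overline x$, define the preferred trades of type $t$, and their convex hull, by
\[
P_t\coloneqq\{y-\omega_t : y\in\R^\ell_+,\ u_t(y)>u_t(\overline x_t)\},
\qquad
C\coloneqq\cvh\Big(\bigcup_{t\in[h]}P_t\Big).
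\]
By (A1), each $P_t$ is nonempty and convex.

\begin{lemma}
\label{lem:round}
If $\overline x$ is in the $\kappa$-core of $\Econ^n$ and $n\ge\kappa$, then no $z\in C$ satisfies $z\ll-w/\kappa$.
\end{lemma}

\begin{proof}
Suppose that some $z\in C$ does. As the sets $P_t$ are nonempty and convex, we can write $z=\sum_t a_tz_t$ with $z_t\in P_t$, $a_t\ge0$, and $\sum_ta_t=1$. Split $\kappa a_t=m_t+f_t$ into its integer part $m_t$ and its fractional part $f_t\in[0,1)$.

The sum $\sum_t(1-f_t)=h-\kappa+\sum_tm_t$ is a positive integer, so it is at least one. For each good $j$, therefore, $\sum_t(1-f_t)\omega_{t,j}\ge\min_t\omega_{t,j}$. In other words, $\sum_tf_t\omega_t\le w$. Since $z_t\ge-\omega_t$, we obtain
\begin{equation}
\label{eq:round}
\sum_tm_tz_t\;=\;\kappa z-\sum_tf_tz_t\;\le\;\kappa z+\sum_tf_t\omega_t\;\le\;\kappa z+w\;\ll\;\zero.
\end{equation}

Form a coalition with $m_t$ consumers of each type $t$. It has $\sum_tm_t\le\kappa\le n$ members, so enough copies are available, and it is nonempty by~\eqref{eq:round}. Give each member of type $t$ the bundle $\omega_t+z_t$, which she strictly prefers to $\overline x_t$. By~\eqref{eq:round} the coalition can supply these bundles, and what is left over can go to any one member. The coalition thus blocks $\overline x$, a contradiction.
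\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By Lemma~\ref{lem:round}, the convex sets $C$ and $D\coloneqq\{v\in\R^\ell: v\ll-w/\kappa\}$ are disjoint. Choose $p\neq\zero$ with $p^Tz\ge p^Tv$ for all $z\in C$ and $v\in D$. No coordinate of $p$ is negative, for otherwise $p^Tv$ would be unbounded above on $D$. We may therefore scale $p$ to lie in $\Delta$. Letting $v$ tend to $-w/\kappa$ and using Lemma~\ref{lem:supply}, we get
\[
p^Tz\;\ge\;-\frac{p^Tw}{\kappa}\;>\;-\frac{\rho}{\kappa}\;\ge\;-\frac{\ep}{h}
\qquad\text{for all } z\in C.
\]
Since $P_t\subseteq C$ for every $t$, this proves (ii).

Now apply (ii) to $y=\overline x_t+s\one$ and let $s\downarrow0$. Each of the $h$ numbers $p^T(\overline x_t-\omega_t)$ is then at least $-\ep/h$. They sum to zero, so each is also at most $(h-1)\ep/h$. This proves (i). \qed

\begin{remark}
Differentiability, strong concavity, and the normalization were used only in Lemma~\ref{lem:supply}. For arbitrary strictly monotonic, quasiconcave utilities, the rest of the proof shows that a $\kappa$-core allocation $\overline x\in\R^{h\ell}_+$ is $\ep$-Walrasian whenever $n\ge\kappa>(h/\ep)\max_jw_j$. This includes strictly monotonic piecewise-linear concave utilities.
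\end{remark}

\appendix
\section{Equal Treatment}
\label{app:equal}

Theorems~\ref{thm:BE} and~\ref{thm:main} concern allocations that give the same bundle to all consumers of a type. In~\cite{BE} this convention is justified by a fact due to Debreu and Scarf~\cite{DS}: if the utilities are continuous, strictly monotonic, and strictly concave, and $\kappa\ge h$, then every $\kappa$-core allocation of $\Econ^n$ has this form. The proofs above do not use this fact, but we recall the argument for completeness.

Take an allocation in $\Econ^n$, and let $\widehat x_t$ be the average bundle of type $t$, so that $\sum_t\widehat x_t=\sum_t\omega_t$. Form a coalition with one worst-off consumer of each type. By concavity, its member of type $t$ weakly prefers $\widehat x_t$ to her own bundle. Suppose that the bundles of some type $s$ are not all equal. Then $\widehat x_s\ne\zero$, and by strict concavity the member of type $s$ strictly prefers $\widehat x_s$. By continuity, she also strictly prefers $(1-\theta)\widehat x_s$ for some $\theta\in(0,1)$. Give her this bundle, give every other member her type's average, and divide the remaining $\theta\widehat x_s$ equally among all $h$ members. Each of them is now strictly better off, so the allocation is not in the $\kappa$-core.

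\end{document}
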